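# THE GALOIS ORBIT OF THE ITERATED SHIMURA CLASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterated integrals of modular forms for $SL(2,\mathbf Z)$ are the coefficients of a noncommutative cocycle. I estimate the dimension of the motivic Galois orbit of its class, which counts algebraically independent motivic integrals. For a finite family of Eisenstein series, one of them of weight at least 8, this dimension is asymptotic to that of the whole cohomology set as the length grows. When arbitrary cusp forms are added, it still has the largest possible exponential growth. The main new tool is an approximation of mixed Hodge structures on cohomology of large weight by Toeplitz operators.

## §0. Introduction

Consider a curve defined over $\mathbf Q$ and a unipotent connection on it. The monodromy of the connection is a point of a noncommutative cohomology set, and the coordinates of this point are iterated integrals. The motivic Galois group moves the point. The equations of its orbit are the motivic relations between the integrals.

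For the modular curve, the point in question is the iterated Shimura class introduced by Manin in [Ma2], [Ma3]. The fact that it comes from a group-like cocycle is expressed by the shuffle relations and the noncommutative Shimura–Eichler relations. For ordinary integrals these are far from complete. They leave about $k/6$ parameters for a cusp eigenform of weight $k$, and Hecke operators reduce this number to two. In [Ma3], 3.3, Manin posed the problem of extending this periods theorem to iterated integrals. Through the work of Brown and Hain, the problem became that of finding the size of the Galois group acting on the relative completion of $SL(2,\mathbf Z)$.

I show that for long integrals there is little room for further relations. For Eisenstein series, the shuffle and Shimura–Eichler relations are asymptotically complete. In the presence of cusp forms, they give the correct exponential growth rate.

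In §1 I recall the background, state the result (Theorem 1.3.1), and describe a way of composing Galois symmetries along chains of Hecke eigenforms. Eisenstein series are treated in §2. The Toeplitz approximation is proved in §3. In §4 it is combined with mass equidistribution of eigenforms to treat cusp forms. Earlier work and the remaining problems are discussed in §5.

## §1. Relative completion and the orbit of the Shimura class

**1.1. The Shimura class.** Put $\Gamma=SL(2,\mathbf Z)$, and let $H$ be the upper half plane. For even $m$, let $V_m$ be the space of forms of degree $m$ in $X,Y$. Put $\xi=X-zY$. Then $V_m$ underlies a variation of Hodge structure on $\Gamma\backslash H$ in which $\xi^a\bar\xi^b$ has type $(a,b)$.

An *eigenform* will be a normalized Hecke eigenform for $\Gamma$, cuspidal or Eisenstein. If $\varphi$ has weight $m_\varphi+2$, we write $V_\varphi=V_{m_\varphi}$. Fix a nonempty finite set $\Phi$ of eigenforms, and put
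$$\mathfrak a=\bigoplus_{\varphi\in\Phi}A_\varphi\otimes V_\varphi,\qquad D=\dim\mathfrak a,\qquad \Omega=\sum_{\varphi\in\Phi}A_\varphi\otimes\varphi(z)\,\xi^{m_\varphi}dz .$$
Basis vectors of the summands of $\mathfrak a$ will be called *letters*. Let $\mathfrak p=\bigoplus\mathfrak p_j\subset T(\mathfrak a)$ be the free Lie algebra on $\mathfrak a$, graded by length. Let $\Pi$ be the group of group-like series, and $\Pi_n$ its quotient in which words of length $>n$ vanish.

Choose $z_0\in H$ corresponding to an elliptic curve over $\mathbf Q$. The iterated integrals $u_\gamma=J^{z_0}_{\gamma z_0}(\Omega)$ form a cocycle whose class in $H^1(\Gamma,\Pi)$ is the *Shimura class* ([Ma3], 2.4.1). The tangent space to $H^1(\Gamma,\Pi_n)$ at this class has dimension at most
$$h(n):=\sum_{j\le n}\dim H^1(\Gamma,\mathfrak p_j).$$
Both $\dim H^1(\Gamma,V_m)$ and $2\dim S_{m+2}(\Gamma)$ are $(m+1)/6+O(1)$. By Witt's character formula, $\mathfrak p_j$ has dimension $\sim D^j/j$ and has $O(D^jj^{-3/2})$ irreducible constituents. Hence
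$$h(n)\sim\frac16\sum_{j\le n}\dim\mathfrak p_j\sim\frac{D^{n+1}}{6(D-1)\,n}.\tag{1.1}$$

**1.2. Relative completion.** Let $G$ be the completion of $\Gamma$ relative to $SL(2)$, based at $z_0$, and let $U$ be its unipotent radical. Below, $\mathrm{gr}$ always means $\mathrm{gr}^W$ with complex coefficients. We will use four known facts.

(A) The ring $\mathcal O(G)$ carries a mixed Hodge structure and an $\ell$-adic Galois action preserving $W$. Both are compatible with the group law ([Ha1], [Ha2], [Ja]). The Lie algebra $\mathfrak u=\mathrm{gr}\,\mathrm{Lie}\,U$ is topologically free on spaces
$$e_x\otimes V_x,\qquad \bar e_x\otimes V_x,\qquad e_E\otimes V_E,$$
where $x$ runs over cusp eigenforms and $E$ over Eisenstein series. Here $e_\varphi$ is dual to the class of $\varphi\,\xi^{m_\varphi}dz$, and $\bar e_x$ to the conjugate class. Modulo commutators, the products of these three symbols with $\xi^a\bar\xi^b$ have Hodge types
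$$(-1-b,\ b),\qquad (a,\ -1-a),\qquad (-1-b,\ -1-a).\tag{1.2}$$

(B) The homomorphism $J:G\to\Pi\rtimes SL(2)$ defined by $u$ respects the weight filtrations, if $A_\varphi\otimes V_\varphi$ is given the weight of $e_\varphi\otimes V_\varphi$. This is part of the construction of $W$ by iterated integrals in [Ha1].

(C) A *Hodge representation* is a mixed Hodge structure $M$ with an action of $G$ whose coaction map is a morphism. Each one is the fiber at $z_0$ of an admissible variation on $\Gamma\backslash H$, and $H^1(G,M)\to H^1(\Gamma,M)$ is an isomorphism of mixed Hodge structures ([Ha1], §8). We only use representations on which $-1\in\Gamma$ acts trivially.

(D) Take finitely many distinct cusp eigenforms. The Zariski closure of the Galois image in the product of their two-dimensional representations contains $\prod SL(2)$ ([Ri], [Lo]). This uses that forms of level one have no complex multiplication and are not twists of each other.

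**1.3. The orbit.** Let $\mathcal G\subset\mathrm{Aut}\,G$ be the smallest proalgebraic $\mathbf Q$-subgroup containing the inner automorphisms, the Mumford–Tate group and the $\ell$-adic Galois image. Fix a Levi subgroup $SL(2)\subset G$, and let $\mathcal G_1\subset\mathcal G_{\mathbf C}$ be its pointwise stabilizer. Cocycles are homomorphisms $G\to\Pi_n\rtimes SL(2)$ over $SL(2)$, so $\mathcal G_1$ acts on $H^1(\Gamma,\Pi_n)$.

Denote by $T_\Phi(n)$ the dimension of the orbit of the Shimura class, that is, of the image of $\mathrm{Lie}\,\mathcal G_1$ in the tangent space. Thus $T_\Phi(n)\le h(n)$.

The motivic Galois group contains the Mumford–Tate group and the Galois image. Hence, up to an additive constant, $T_\Phi(n)$ bounds from below the transcendence degree of the motivic iterated integrals of length $\le n$. Grothendieck's period conjecture would give the same bound for the numbers themselves.

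For a cusp eigenform $g\notin\Phi$, define $T_{\Phi,g}(n)$ in the same way from $\Phi\cup\{g\}$, discarding the words in which $A_g$ occurs more than once. It is $O(D^n)$, where $D$ still refers to $\Phi$.

**1.3.1. Theorem.** *(i) Let $\Phi$ consist of Eisenstein series, one of which has weight $\ge8$. Then*
$$T_\Phi(n)\sim h(n)\sim\frac{D^{n+1}}{6(D-1)\,n}.$$

*(ii) Let $\Phi$ be any finite set of eigenforms containing an Eisenstein series of weight $\ge 8$. Then $T_\Phi(n)^{1/n}\to D$.*

*(iii) Let $\Phi$ consist of cusp forms, and let $0<\varepsilon<1$. For every cusp eigenform $g$ of sufficiently large weight, $T_{\Phi,g}(n)\ge(D-\varepsilon)^n$ for all large $n$.*

**1.4. Deligne's operator.** Let $(M,W,F,\bar F)$ be a complex mixed Hodge structure. There is a unique pair of splittings $\sigma,\bar\sigma:\mathrm{gr}\,M\to M$ of $W$ such that $\sigma$ splits $F$, $\bar\sigma$ splits $\bar F$, and $\bar\sigma^{-1}\sigma-1$ strictly lowers both Hodge indices ([De]; [CKS], §2). Put
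$$I^{p,q}=\sigma((\mathrm{gr}\,M)^{p,q}),\qquad \delta=\log(\bar\sigma^{-1}\sigma).$$
These constructions are functorial and compatible with tensor products. So the weight components $\delta_{-w}$ belong to the graded Lie algebra of the Mumford–Tate group.

Put $\mathfrak g=\mathrm{gr}\,\mathrm{Lie}\,\mathcal G_1$. It acts on $\mathfrak u$ by $SL(2)$-equivariant derivations. The operator $\delta$ of $\mathrm{Lie}\,G$ is a derivation of $\mathfrak{sl}(2)\ltimes\mathfrak u$. By Whitehead's lemma it differs by an inner derivation from one which kills $\mathfrak{sl}(2)$. We denote the latter by $\delta^\circ$. Then $\delta^\circ_{-w}\in\mathfrak g$.

Let $M$ be a Hodge representation. By (C) and the exactness of $\mathrm{gr}$, the space $\mathrm{gr}\,H^1(\Gamma,M)$ consists of classes of equivariant derivations $c:\mathfrak u\to\mathrm{gr}\,M$. Inner derivations act trivially on cohomology. Therefore $\delta$ acts by $c\mapsto\delta'c-c\,\delta^\circ$ for some equivariant endomorphism $\delta'$ of $\mathrm{gr}\,M$. In particular,
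$$c(e_y)=0\quad\Longrightarrow\quad(\delta c)(e_y)=-c(\delta^\circ e_y).\tag{1.3}$$
Here and below, a value at $e_y$ is understood as a map defined on $V_y$.

**1.5. Passing to graded objects.** By (D) and Levi's theorem, the group $R=\prod_xSL(2)$ maps to $\mathcal G_1$, its $x$-th factor acting in the standard way on $\langle e_x,\bar e_x\rangle$. It normalizes $\mathfrak g$. We choose the generators $e_E$ to be $R$-invariant.

**1.5.1. Lemma.** *There is an equivariant homomorphism $J_0:\mathfrak u\to\mathfrak p$, preserving weights, with the following properties.*

*(a) $J_0(e_f)=A_f$ for cuspidal $f\in\Phi$. All other cuspidal generators, including all $\bar e_x$, go to zero.*

*(b) $J_0(e_E)$ involves only Eisenstein letters. Modulo commutators it is $A_E$ if $E\in\Phi$, and zero otherwise.*

*(c) $T_\Phi(n)$ is at least the rank of the map*
$$\mathfrak g\ni\eta\ \mapsto\ \big(J_0\eta(e_y),\,J_0\eta(\bar e_y)\big)_{y\notin\Phi\ \mathrm{cuspidal}}\quad\text{modulo words of length}>n .$$
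*The same holds for $T_{\Phi,g}$ with the evident changes.*

**Proof.** Change $u$ within its class so that $J$ maps the Levi subgroup to $SL(2)$. By (B), $\mathrm{gr}\,J$ is defined. It is surjective and satisfies (a) and the second half of (b). By surjectivity, the generators $e_y,\bar e_y$ with $y\notin\Phi$ have equivariant lifts in $\ker J$.

The tangent vector given by $\tilde\eta\in\mathrm{Lie}\,\mathcal G_1$ is the class of the derivation $J\tilde\eta$. Coboundaries vanish on $\ker J$. Independence of leading terms for $W$ implies independence. So (c) holds for $\mathrm{gr}\,J$.

Let $r_t\in R$ act by $\mathrm{diag}(t,t^{-1})$ in the factors $f\in\Phi$. Let $\mu_t$ multiply each cuspidal letter by $t$. The rank in (c) is the same for all $\mu_t\circ\mathrm{gr}\,J\circ r_t^{-1}$. Let $J_0$ be their limit as $t\to0$. It satisfies (a) and (b), and the rank cannot increase in the limit. ∎

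**1.6. Chains of eigenforms.** Let $\mathcal X$ be a finite set of cusp eigenforms. Consider the diagonal torus in the factors of $R$ indexed by $\mathcal X$. It acts on $e_x$ by a character $t_x$ and on $\bar e_x$ by $t_x^{-1}$. It preserves $\mathfrak g$, so isotypic components of elements of $\mathfrak g$ lie in $\mathfrak g$.

Let $\mathfrak k\subset\mathfrak u$ be the ideal generated by $e_x,\bar e_x$ for $x\in\mathcal X$. Every element of nontrivial character lies in $\mathfrak k$. Every invariant element of $\mathfrak k$ is killed by $J_0$, because each of its monomials contains some $\bar e_x$.

Call an equivariant map $s:V_x\to\mathfrak p$ *realized at* $x\in\mathcal X$ if $s=J_0\eta(e_x)$ for some $\eta\in\mathfrak g$ of character $t_x^{-1}$. This property survives when $\mathcal X$ is replaced by a subset containing $x$.

Suppose that $\mathcal X\cap\Phi=\emptyset$. Then such a $J_0\eta$ vanishes on all other generators indexed by $\mathcal X$. Moreover, $R$ interchanges $e_x$ and $\bar e_x$ without changing $J_0$. Hence 1.5.1 (c) gives
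$$T_\Phi(n)\ \ge\ 2\sum_{x\in\mathcal X}\dim\{\text{maps realized at }x,\text{ modulo length}>n\}.\tag{1.4}$$

Return to an arbitrary $\mathcal X$. Let $\theta\in\mathfrak g$, and let $x\ne y$ belong to $\mathcal X$. Expand $\theta(e_y)$ in associative words. Keep those which end in $e_x$ and contain no other generator indexed by $\mathcal X$. Erase the symbol $e_x$ and apply $J_0$. This gives an equivariant map
$$\theta_{yx}:V_y\to T(\mathfrak a)\otimes V_x .$$
For $s:V_x\to\mathfrak p$, denote by $\theta_{yx}\cdot s$ the composite of $\theta_{yx}$, $1\otimes s$, and the adjoint action $T(\mathfrak a)\otimes\mathfrak p\to\mathfrak p$.

**1.6.1. Lemma.** *If $s$ is realized at $x$, then $\theta_{yx}\cdot s$ is realized at $y$.*

**Proof.** Let $\eta$ realize $s$. Replace $\theta$ by its component of character $t_x/t_y$, which does not change $\theta_{yx}$. Then $\theta(e_y)\equiv\mathrm{ad}(P)\,e_x$ modulo $[\mathfrak k,\mathfrak k]$, where $P$ contains no generator indexed by $\mathcal X$ and $J_0P=\theta_{yx}$.

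Comparing characters, we get $\theta\mathfrak k\subset\mathfrak k$ and $\eta(e_y)\in\mathfrak k$. Also $\eta[\mathfrak k,\mathfrak k]\subset\mathfrak k$. Hence
$$[\eta,\theta](e_y)\equiv\mathrm{ad}(P)\,\eta(e_x)\pmod{\mathfrak k}.$$
The derivation $[\eta,\theta]$ has character $t_y^{-1}$. Both sides are therefore invariant, and $J_0$ kills their difference. ∎

## §2. Iterated Eisenstein integrals

**2.1. Rankin–Selberg coefficients.** Write the Fourier coefficients of an eigenform $x$ as $\lambda_x(n)n^{(m_x+1)/2}$, and put $L(x,y;s)=\sum\lambda_x(n)\lambda_y(n)n^{-s}$. The next statement is a version of computations of Beilinson [Be] and Brown [Br2].

**2.1.1. Proposition.** *Let $E$ be the Eisenstein series of weight $k+2$, let $x$ be an eigenform, and let $y\neq x$ be a cusp eigenform with $V_y\subset V_k\otimes V_x$. If $L(x,y;k/2+1)\ne0$, then $[e_E,e_x]$ occurs in $\delta^\circ(e_y)$ with a nonzero coefficient.*

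**Proof.** Put $m=m_x$ and $m'=m_y=m+k-2j$, so that $0\le j\le k$. Consider the Eisenstein variation ([Ha1])
$$0\to V_k(k+1)\to M\to\mathbf Q\to0 .$$
On $\mathrm{gr}\,M$ only the generator $e_E$ acts nontrivially. Let $e$ be the unique section of $F^0$ lifting $1$. Its covariant derivative is a nonzero multiple of $E\,\xi^kdz$. So $e-\bar e$ is the equivariant primitive computed in [Br3], §7:
$$e-\bar e=\sum_{a+b=k}\mathcal E_{a,b}\,\xi^a\bar\xi^b,\qquad \mathcal E_{a,b}=C\sum_{(c,d)=1}\frac{\mathrm{Im}\,z}{(cz+d)^{a+1}(c\bar z+d)^{b+1}},\quad C\neq0 .$$

Let $\phi$ be the class of $x(z)\,e\otimes\xi^mdz$. It lies in $F^{m+1}H^1(M\otimes V_m)$. This space injects into $H^1(V_m)$, where the class of $x$ lies in a single $I^{p,q}$. Hence $\phi=\sigma\phi_0$ for some $\phi_0$ of pure type.

The annihilator of $e$ is $F^1M^\vee$, and it maps isomorphically onto $V_k(k+1)^\vee$. Use it to lift the cusp form $y(z)\xi^{m'}dz$ to a form with values in $M^\vee\otimes V_m$. Its class $\psi$ lies in $F^{m+2}H^1_c(M^\vee\otimes V_m)$. Since $F^{m+2}H^1_c(V_m)=0$, we again get $\psi=\sigma\psi_0$ with $\psi_0$ of pure type.

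We have $\langle\phi_0,\bar\psi_0\rangle=0$ by weights. Also $\delta^2=0$ on $\mathrm{gr}\,H^1(M\otimes V_m)$, because the structures $H^1(\Gamma,V_i)$ split over $\mathbf R$. Therefore
$$\langle\delta\phi_0,\bar\psi_0\rangle=\langle\phi,\bar\psi\rangle=C'\int_{\Gamma\backslash H}x\,\bar y\;\mathcal E_{k-j,j}\,(\mathrm{Im}\,z)^{(k+m+m')/2}\,dz\wedge d\bar z,\qquad C'\ne0 .$$
By unfolding, this is a nonzero multiple of $L(x,y;k/2+1)$. If $x$ is an Eisenstein series, one inserts the usual parameter $s$ and continues analytically.

Represent $\phi_0$ by a derivation $c$ supported on $e_x$. This is possible up to classes from $V_k\otimes V_m$, which $\delta$ kills. By (1.3), $c(\delta^\circ e_y)$ has a nonzero component in $V_k\otimes V_m$. Only the word $[e_E,e_x]$ contributes to this component. ∎

If $x$ is cuspidal, the hypothesis always holds, because the Euler product converges absolutely at $k/2+1\ge2$. So for $E\in\Phi$ and $\theta=\delta^\circ_{-k-2}$,
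$$\theta_{yx}=(\text{an embedding }V_y\to(A_E\otimes V_k)\otimes V_x)+\text{longer words}.\tag{2.1}$$

For $x=E$ we have, in the unitary normalization,
$$L(E,y;k/2+1)=L(y,1/2)\,L(y,k+3/2)/\zeta(k+2).$$
If $k\ge6$ we may take $y=\Delta$. Its central value is nonzero, since $\Delta$ is positive on the imaginary axis.

**2.2. The beginning of a chain.** Let $E\in\Phi$ have weight $k+2\ge8$. Let $\mathcal X$ consist of all cusp eigenforms up to a sufficiently large weight, including those in $\Phi$. Put $m(l)=10+(l-2)k$.

**2.2.1. Lemma.** *For each $l\ge2$ there is an embedding $s_l:V_{m(l)}\to\mathfrak p_l$ with the following property. At every cusp eigenform of weight $m(l)+2$, some map of the form $s_l+{}$(longer words) is realized. This map is homogeneous for the weight and involves only Eisenstein letters.*

**Proof.** For $l=2$ take the component of $\delta^\circ_{-2k-4}$ of character $t_\Delta^{-1}$. By 2.1.1 the resulting map contains $[A_E,A_E]$. It has no term of length one, since the only candidate $A_{E_{12}}$ has a different weight.

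Now apply 1.6.1 and (2.1) repeatedly, passing from $V_{m(l)}$ to $V_{m(l)+k}$. Cusp forms exist in all these weights. The shortest term sends $X^{m(l)}$ to a nonzero multiple of $\mathrm{ad}(A_E\otimes X^k)^{l-2}s_2(X^{10})$. This is nonzero, because a free generator commutes only with its own multiples. No cuspidal letters appear, by 1.5.1 and the choice of $\mathcal X$. ∎

**2.3. Proof of Theorem 1.3.1 (i).** For large $n$, choose $l$ so that
$$A:=n\,(m(l)+1)\,D^{-l}\asymp\sqrt l .$$
Then $l\asymp\log n$. Let $\mathfrak i_n$ be the part of length $n$ of the ideal of $\mathfrak p$ generated by the image of $s_l$. It is the image of the adjoint action
$$\mathfrak a^{\otimes(n-l)}\otimes V_{m(l)}\to\mathfrak p_n .\tag{2.2}$$

(A) *The codimension of $\mathfrak i_n$ is $o(D^n/n)$.*

The lexicographically least words of the nonzero elements of $\mathrm{im}\,s_l$ form a set $\Sigma$ of $m(l)+1$ Lyndon words. By Shirshov's lemma [Sh], every Lyndon word having a factor in $\Sigma$ is the least word of an element of the ideal. So it suffices to count Lyndon words $w$ of length $n$ avoiding $\Sigma$.

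All $n$ rotations of such a $w$ avoid $\Sigma$. Otherwise some $v_1v_2\in\Sigma$ would consist of a proper suffix $v_1$ and a prefix $v_2$ of $w$, which gives $v_2\le w<v_1<v_1v_2<v_2$.

Let $Z$ be the number of factors from $\Sigma$ in a random word of length $n$. Its mean is $\sim A$. Given one occurrence, another one shifted by $i<l$ places has probability at most $\min(1,|\Sigma|D^{-i})$. Disjoint occurrences are independent. Hence $Z$ has variance $O(A\log l)$, and by Chebyshev's inequality $Z=0$ has probability $O(\log l/\sqrt l)$. This proves (A).

(B) *Almost all of $\mathfrak i_n$ is realized.*

Decompose the source of (2.2) into irreducibles, tensoring with one factor $\mathfrak a$ at a time. The summands are indexed by paths $V_{m(l)}=V_{m_0},V_{m_1},\dots,V_{m_{n-l}}$ whose steps are labelled by elements of $\Phi$. Call a path *good* if all $m_i\ge38$. Then there are at least three cusp eigenforms of each weight $m_i+2$.

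Along a good path we can choose eigenforms $x_i\ne x_{i-1}$ of these weights, with the last one prescribed. By 2.2.1, 1.6.1 and (2.1), the restriction of (2.2) to this summand is realized at *every* cusp eigenform of weight $m_{n-l}+2$, up to longer words.

At each step a path has at most $D$ continuations. So $\sum D^{-i}\le1$, where the sum runs over initial segments ending at their first index below 38, and $i$ is the number of steps in the segment. The summands extending one such segment have total dimension at most $38D^{n-l-i}$. Hence the bad paths account for dimension at most
$$38D^{n-l}=O\big(D^n/(n\sqrt l)\big).$$

Thus the good paths span a submodule $\mathfrak n_n\subset\mathfrak p_n$ of dimension $(1-o(1))\dim\mathfrak p_n$. Put $\mathfrak n_j=0$ for small $j$. Filtering by length, we get from (1.4)
$$T_\Phi(n)\ge\sum_{j\le n}\sum_m2\dim S_{m+2}(\Gamma)\cdot\dim\mathrm{Hom}_{SL(2)}(V_m,\mathfrak n_j)=\Big(\frac16-o(1)\Big)\sum_{j\le n}\dim\mathfrak p_j .$$
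Together with (1.1), this proves (i). ∎

## §3. Cohomology of large weight and Toeplitz operators

A cuspidal letter has weight $-1$, whereas $\delta$ has weights $\le-2$. So (2.1) has no direct analogue for cusp forms, and we have to compute components of $\delta$ of large length. I do this asymptotically.

Fix a Hodge representation $M$. Let $\mathcal M$ be its holomorphic bundle, and let $\sigma_z,\bar\sigma_z,\delta_z$ be the operators of 1.4 for the fiber at $z$. Constants in this section depend on $M$ but not on the large even integer $m$.

**3.1. A metric.** Call a tensor *bounded* if it is bounded together with all its covariant derivatives, the base carrying the hyperbolic metric.

**3.1.1. Lemma.** *$\mathcal M$ has a real invariant metric, of polynomial growth at the cusp, which is bounded with respect to the flat connection and for which the projectors onto the $I^{p,q}_z$ are bounded.*

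**Proof.** We use the rescaling familiar from [CKS] and [Pe]. By admissibility, near the cusp $F_z=e^{zN}\Psi(e^{2\pi iz})$ with $\Psi$ holomorphic at $0$. The filtration $\Psi(0)$ belongs to the limit mixed Hodge structure, which is filtered by $W$. Let $\tilde F$ be the Hodge filtration of the associated structure split over $\mathbf R$, and let $Y_\infty$ be its weight grading. Then $Y_\infty$ is real, preserves $W$, and $[Y_\infty,N]=-2N$.

For $z=a+it$ with $t$ large, declare the frame $e^{aN}t^{-Y_\infty/2}$ to be orthonormal. In this frame the connection form is $N\,da/t-Y_\infty\,dt/2t$, and the Hodge filtration is
$$e^{iN}t^{Y_\infty/2}\,\Psi(e^{2\pi iz}).$$
It tends to $e^{iN}\tilde F$, and its iterated derivatives by $t\partial_a$, $t\partial_t$ are bounded. The pair $(W,e^{iN}\tilde F)$ is a mixed Hodge structure, and Deligne's splitting depends real analytically on $F$. It remains to extend the metric to the compact part. ∎

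We may multiply this metric by a function equal to a power of $\mathrm{Im}\,z$ near the cusp. We give $\mathcal M^\vee$ the dual metric. All subquotients of $\mathcal M$ and $\mathcal M^\vee$ defined by $F$ and $W$ then have bounded curvature.

**3.2. Symbols.** For such a bundle $\mathcal B$, consider $\mathcal B$-valued forms of weight $m+2$ with the norm
$$\|\phi\|^2=\int_{\Gamma\backslash H}|\phi|^2(\mathrm{Im}\,z)^{m+2}d\mu .$$
The holomorphic ones of finite norm form the space $S(\mathcal B)$ of cusp forms. For large $m$ the functor $S$ is exact.

Let $P$ be the orthogonal projection onto $S(\mathcal B)$. The weight adds to the curvature a positive multiple, of order $m$, of the complete hyperbolic metric. Hence Hörmander's estimate ([Dem]), applied on a finite manifold cover, gives
$$\|\phi-P\phi\|\le Cm^{-1/2}\|\bar\partial\phi\|.\tag{3.1}$$

Let $a:\mathcal B\to\mathcal B'$ be a bounded smooth bundle map. Say that a sequence of operators $A:S(\mathcal B)\to S(\mathcal B')$, indexed by $m$, *has symbol* $a$ if
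$$\|A\phi-a\phi\|\le Cm^{-1/2}\|\phi\| .$$
By (3.1), the Toeplitz operator $Pa$ has symbol $a$. Symbols are compatible with sums and products. If $a$ has a bounded inverse and the two spaces have equal dimension, then for large $m$ the operator $A$ has an inverse with symbol $a^{-1}$.

There is a sesquilinear pairing between $S(\mathcal M)$ and $S(\mathcal M^\vee)$:
$$(\phi,\psi)=\int_{\Gamma\backslash H}\langle\phi,\bar\psi\rangle\,(\mathrm{Im}\,z)^{m+2}d\mu .\tag{3.2}$$
It is perfect, uniformly in $m$. Indeed, define $\kappa$ by $\langle\phi,\overline{\kappa\phi}\rangle=|\phi|^2$. Then $(\phi,P\kappa\phi)=(1+o(1))\|\phi\|^2$. The same argument applies to any bounded fiberwise pairing with bounded inverse.

**3.3. The holomorphic part of cohomology.** For large $m$, the space $H^1(\Gamma,M\otimes V_m)$ is a successive extension of the spaces $H^1(\Gamma,\mathrm{gr}_wM\otimes V_m)$. By the Eichler–Shimura theorem, its Hodge types lie at a bounded distance from $(m,0)$, $(0,m)$ or $(m,m)$.

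Let $H^+=W_{3m/2}\cap F^{m/2}$ be the sum of the $I^{p,q}$ of the first kind. As $\delta$ lowers both indices, $H^+$ is a complex mixed Hodge substructure. The map $\phi\mapsto[\phi\otimes\xi^mdz]$ factors through $H^1_c$, and so sends $S(\mathcal M)$ to $H^+$. Under it, (3.2) is a multiple of the Poincaré pairing.

I claim that this map is an isomorphism, and that
$$W_{m+1+w}H^+=S(W_w\mathcal M),\quad F^{m+1+p}H^+=S(F^p\mathcal M),\quad \bar F^qH^+=S(F^{1-q}\mathcal M^\vee)^\perp .\tag{3.3}$$
The map is injective because (3.2) is perfect. In the first two formulas the inclusions $\supset$ follow from the construction of the filtrations ([StZ]). In the third, $\subset$ follows from duality.

It remains to compare dimensions. By exactness it suffices to do so for $M=V_k$. There the Hodge line of type $(a,b)$ contributes $S_{m+2+a-b}(\Gamma)$ to $S(\mathcal M)$. This is also the part of $H^+$ of type $(m+1+a,b)$, which proves the claim.

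In particular, $\mathrm{gr}\,H^+=S(\mathrm{gr}\,\mathcal M)$.

**3.3.1. Theorem.** *The operator $\delta$ of $H^+$ has symbol $\delta_z$.*

**Proof.** Put $\mathcal E^{p,q}=\mathrm{gr}_F^p\,\mathrm{gr}_{p+q}\mathcal M$ and $\mathcal E=\bigoplus\mathcal E^{p,q}$. The Hodge decomposition identifies $\mathcal E$ smoothly with $\mathrm{gr}\,\mathcal M$. The bigrading of $S(\mathcal E)$ defines split filtrations $W,F,\bar F$. We ignore the shifts by $m+1$.

Define $\alpha:S(\mathcal E)\to S(\mathcal M)$ on $S(\mathcal E^{p,q})$ as $P\sigma_z$, where $P$ is taken for the bundle $F^p\cap W_{p+q}$. It has symbol $\sigma_z$, so it is invertible. By dimensions it identifies the filtrations $W$ and $F$ on the two sides.

Let $\alpha':S(\mathcal E')\to S(\mathcal M^\vee)$ be the same map for $M^\vee$. Define $\beta:S(\mathcal M)\to S(\mathcal E)$ by $(\beta\phi,\psi)=(\phi,\alpha'\psi)$. We have
$$\langle\phi,\overline{\sigma_z\psi}\rangle=\langle\bar\sigma_z^{-1}\phi,\bar\psi\rangle ,$$
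and the pairing is uniformly perfect. So $\beta$ has symbol $\bar\sigma_z^{-1}$. By (3.3), it identifies the filtrations $W$ and $\bar F$ on the two sides.

The block matrix $\beta\alpha$ preserves $W$ and has symbol $e^{\delta_z}$. A block of weight $\le0$ which does not strictly lower both indices preserves $F$ or $\bar F$. Apply Gauss elimination, first to the blocks of weight zero and then by descending induction on the weight. We get
$$\beta\alpha=\rho_1\,\tau\,\rho_2,$$
where $\rho_1$ preserves $(W,\bar F)$, $\rho_2$ preserves $(W,F)$ and has identity diagonal blocks, and $\tau-1$ strictly lowers both indices.

The elimination uses a fixed number of sums, products, and inverses of operators with symbol $1$. It can therefore be carried out on symbols. Since $e^{\delta_z}-1$ already lowers both indices, $\rho_1$ and $\rho_2$ have symbol $1$, and $\tau$ has symbol $e^{\delta_z}$.

Now $\alpha\rho_2^{-1}$ splits $(W,F)$, $\beta^{-1}\rho_1$ splits $(W,\bar F)$, and $\alpha\rho_2^{-1}=\beta^{-1}\rho_1\tau$. Both maps induce the same isomorphism $\iota:S(\mathcal E)\to S(\mathrm{gr}\,\mathcal M)$, which has symbol $1$. By the uniqueness in 1.4, the operator $\delta$ of $H^+$ equals $\iota(\log\tau)\iota^{-1}$. ∎

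**3.4. Values of the symbol.** Identify the fibers of $\mathcal M$ with $M$ by parallel transport on $H$. Let $K\subset SL(2,\mathbf R)$ be the stabilizer of $z_0$. A $K$-invariant linear form $\lambda$ on $\mathrm{End}(\mathrm{gr}\,M)$ defines a function on $\Gamma\backslash H$:
$$a_\lambda(z)=\lambda(h^{-1}\delta_zh),\qquad z=hz_0,\quad h\in SL(2,\mathbf R).$$
Let $\mathfrak u^-\subset\mathfrak u$ be the sum of the Hodge components with both indices negative.

**3.4.1. Lemma.** *If $a_\lambda$ vanishes identically, then $\lambda$ vanishes on the image of $\mathfrak u^-$.*

**Proof.** By the theorem of the fixed part, a period map stays in one orbit of the algebraic monodromy group (see [An]). So all $F_z$ lie in $O=G(\mathbf C)F_{z_0}$. They are Zariski dense there, because they form a $\Gamma$-stable set. A function holomorphic in $(z,\bar z')$ which vanishes for $z=z'$ is zero. Hence the pairs $(F_z,\bar F_z)$ are Zariski dense in $O\times\bar O$.

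Consider the open set of pairs which induce $(hF_{z_0},h\bar F_{z_0})$ on $\mathrm{gr}\,M$ for some $h\in SL(2,\mathbf C)$. Each such pair is a complex mixed Hodge structure, and $\lambda(h^{-1}\delta h)$ is a regular function of the pair. By density it is zero.

Evaluate it at $(e^{\sigma(\nu)}F_{z_0},\bar F_{z_0})$ with $\nu\in\mathfrak u^-$. By 1.4, this structure has $\delta=\log(e^{\delta_{z_0}}e^\nu)$. Since $\delta_{z_0}$ normalizes $\mathfrak u^-$, these logarithms fill the affine space $\delta_{z_0}+\mathfrak u^-$. So $\lambda$ vanishes on it. ∎

## §4. Iterated integrals with cusp forms

**4.1. Blocks.** Assume that $\Phi$ contains a cusp form. Fix $d>1+\max m_\varphi$. Let $B\subset T(\mathfrak a)$ be spanned by the words of length $d$ and weight $-w$ which end in a cuspidal letter. Let $\mathrm{pr}$ be the projection onto $B$ along all other words. In the setting of (iii), these include all words containing $A_g$. Put
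$$b_d=\dim(\mathrm{pr}\,\mathfrak p_d)^K .$$

A Lie element involving a given letter contains words ending in that letter. So on the part of $\mathfrak p_d$ of weight $-w$, the map $\mathrm{pr}$ kills only purely Eisenstein elements. There are $O(d)$ possible values of $w$. Each irreducible constituent has dimension $O(d)$ and contains a $K$-fixed vector. We can therefore choose $w$ so that
$$b_d\ge c\,D^d/d^3,\tag{4.1}$$
with $c>0$ depending only on $\Phi$.

Choose $r\in R$, acting only in the factors $f\in\Phi$, such that both $J_0r(e_f)$ and $J_0r(\bar e_f)$ are nonzero. Put $\theta=r\,\delta^\circ_{-w}\,r^{-1}\in\mathfrak g$.

**4.1.1. Lemma.** *$\mathrm{pr}\,J_0r(\mathfrak u^-)$ contains $\mathrm{pr}\,\mathfrak p_d$.*

**Proof.** Take a Lie monomial of length $d$ and weight $-w$ in the letters $A_\varphi\otimes\xi^a\bar\xi^b$, with $\xi$ evaluated at $z_0$. Lift each $A_E$ to $e_E$, and each $A_f$ to $e_f$ or $\bar e_f$. Modulo longer words, $J_0r$ sends any such lift to a nonzero multiple of the monomial. Let $(p,q)$ be the type of the lift computed by (1.2). It suffices to arrange that $p,q<0$.

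If only the $e_f$ are used, then $p<0$. If only the $\bar e_f$ are used, then $q<0$. Start with the first choice. If $q\ge0$, replace the $e_f$ by $\bar e_f$ one at a time, and stop as soon as $q<0$. Each replacement lowers $q$ by $m_f+1<d$. So at the end $q>-d$, and $p=-w-q<0$. ∎

**4.1.2. Proposition.** *Let $m$ be sufficiently large in terms of $\Phi$ and $d$, and let $\mathcal X$ be the set of cusp eigenforms of weight $m+2$. For every $x\in\mathcal X$, the maps*
$$\mathrm{pr}\,\theta_{yx}\in\mathrm{Hom}_{SL(2)}(V_m,B\otimes V_m),\qquad y\in\mathcal X,\ y\ne x,$$
*span a space of dimension at least $b_d-1$.*

**Proof.** (A) *Choice of a variation.*

Let $\mathfrak u$ act on $N=T(\mathfrak a)/(\text{length}>d)$ by left multiplication through $J_0r$, with $J_0$ taken for $\Phi$. The matrix coefficients of the vector $1\in N$ lie in $\mathrm{gr}\,\mathcal O(G)$. Choose a finite-dimensional Hodge subrepresentation $M^\vee\subset\mathcal O(G)$ such that $\mathrm{gr}\,M^\vee$ contains them.

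Dually, we get a graded map of $SL(2)\ltimes\exp\mathfrak u$-modules $\pi:\mathrm{gr}\,M\to N$ and an $SL(2)$-invariant vector $v$ of weight zero with $\pi v=1$. These data do not depend on $m$. Rescale the metric of 3.1.1 so that $v$ has bounded norm.

(B) *The maps $\mathrm{pr}\,\theta_{yx}$ are components of one cusp form.*

Regard $x\,v$ as an element of $S(\mathrm{gr}\,\mathcal M)=\mathrm{gr}\,H^+$. Put
$$Q=\mathrm{pr}\,\pi\,\delta(x\,v).$$
This is a $B$-valued cusp form of weight $m+2$, and it has a class in $H^1(\Gamma,B\otimes V_m)$. The $y$-component of this class is an element $Q_y\in\mathrm{Hom}_{SL(2)}(V_m,B\otimes V_m)$.

The class $x\,v$ is represented by the derivation which sends $e_x\otimes p$ to $v\otimes p$ for $p\in V_m$, and kills the other generators. So (1.3) gives $Q_y=-\mathrm{pr}\,\theta_{yx}$ for $y\ne x$. It suffices to show that the $Q_y$, $y\in\mathcal X$, span a space of dimension $\ge b_d$.

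For a $K$-invariant linear form $\lambda$ on $B$, put $Q_\lambda(hz_0)=\lambda(h^{-1}Q(hz_0))$. This is a scalar function of weight $m+2$. For even $k\le2m$, contracting the invariant tensor in $V_k\otimes V_m\otimes V_m$ with $\xi^m\otimes\bar\xi^m$ gives a nonzero multiple of $(\xi\bar\xi)^{k/2}$. So every $\lambda$ arises by this contraction from an invariant tensor in $B^\vee\otimes V_m\otimes V_m$.

It follows that the Petersson product $\langle Q_\lambda,y\rangle$ is a cup product. Up to a scalar depending on $y$, it is the value at $Q_y$ of a linear form depending only on $\lambda$. We are reduced to showing that the pairing
$$(\lambda,y)\mapsto\langle Q_\lambda,y\rangle,\qquad y\in S_{m+2}(\Gamma),$$
has rank at least $b_d$.

(C) *Equidistribution.*

Let $a_\lambda$ be the function attached in 3.4 to the linear form $T\mapsto\lambda(\mathrm{pr}\,\pi\,Tv)$. By 3.4.1 and 4.1.1, there are $\lambda_1,\dots,\lambda_{b_d}$ for which these functions are linearly independent. Choose $\chi_j\in C_c^\infty(\Gamma\backslash H)$ such that $\big(\int a_{\lambda_i}\bar\chi_j\,d\mu\big)$ is the identity matrix. None of this depends on $m$.

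Scale $x$ to have Petersson norm $1$. Let $\omega$ be a positive smooth function equal to a fixed high power of $\mathrm{Im}\,z$ near the cusp. By Theorem 3.3.1, in the Petersson norm,
$$\|\omega^{-1}(Q_{\lambda_i}-a_{\lambda_i}x)\|=O(m^{-1/2}).$$
Apply (3.1) to the trivial bundle with metric $\omega^2$. We obtain cusp forms $y_j$ with $\|\omega(y_j-\chi_jx)\|=O(m^{-1/2})$. Therefore
$$\langle Q_{\lambda_i},y_j\rangle=\int_{\Gamma\backslash H}a_{\lambda_i}\bar\chi_j\,|x|^2(\mathrm{Im}\,z)^{m+2}d\mu+O(m^{-1/2}).$$

The theorem of Holowinsky and Soundararajan [HoSo] states that the measures $|x|^2(\mathrm{Im}\,z)^{m+2}d\mu$ tend weakly to $d\mu/\mathrm{vol}(\Gamma\backslash H)$ along every sequence of cusp eigenforms of norm 1 and growing weight. Hence our matrix tends to a nonzero scalar matrix, uniformly in $x$. ∎

**4.2. Proof of Theorem 1.3.1 (ii).** By (i), we may assume that $\Phi$ contains a cusp form. Fix a large $d$. Take $l\ge d$ so large that 4.1.2 applies to $m=m(l)$ and $\mathcal X\cap\Phi=\emptyset$. By 2.2.1, an embedding $s:V_m\to\mathfrak p$ is realized at some $x_0\in\mathcal X$. It is homogeneous for the weight, and its words are Eisenstein words of length $\ge d$.

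For each $x\in\mathcal X$ choose a set $\mathcal Y(x)\subset\mathcal X\setminus\{x\}$ of $b_d-2$ forms $y$ for which the $\mathrm{pr}\,\theta_{yx}$ are linearly independent. There are $(b_d-2)^j$ chains $x_0,x_1,\dots,x_j$ with $x_{i+1}\in\mathcal Y(x_i)$. By 1.6.1, each chain gives a realized map
$$\theta_{x_jx_{j-1}}\cdot\ \cdots\ \cdot\theta_{x_1x_0}\cdot s .\tag{4.2}$$

Project (4.2) to the words which consist of a word of $B^{\otimes j}$ followed by an Eisenstein word. Every term in the expansion of (4.2) contains a word of $s$ as a factor. In a word of $B^{\otimes j}$, Eisenstein runs are shorter than $d$, and the last letter is cuspidal. So this factor must lie in the final run, and by weights it is the whole final run. Hence the projection of (4.2) is the composite
$$V_m\to B^{\otimes j}\otimes V_m\xrightarrow{\,1\otimes s\,}B^{\otimes j}\otimes\mathfrak p ,$$
whose first arrow is composed of the maps $\mathrm{pr}\,\theta_{x_{i+1}x_i}$.

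Composition embeds $\mathrm{Hom}_{SL(2)}(V_m,B\otimes V_m)^{\otimes j}$ into $\mathrm{Hom}_{SL(2)}(V_m,B^{\otimes j}\otimes V_m)$. The tensors belonging to different chains are independent: one separates first the possible $x_1$, then the possible $x_2$, and so on. Since $s$ is injective, the maps (4.2) are independent modulo words of length $>dj+C$, where $C$ depends only on $s$.

By (1.4), $T_\Phi(dj+C)\ge(b_d-2)^j$. The function $T_\Phi$ is nondecreasing, so
$$\liminf_{n\to\infty}T_\Phi(n)^{1/n}\ge(b_d-2)^{1/d}.$$
By (4.1), the right-hand side tends to $D$ as $d\to\infty$. The opposite inequality follows from (1.1). ∎

**4.3. Proof of Theorem 1.3.1 (iii).** Choose $d$ with $(b_d-2)^{1/d}>D-\varepsilon$. Let $g$ have weight $m+2$, with $m$ as large as 4.1.2 requires. By 4.1.2 we can choose all the sets $\mathcal Y(x)$ so that they avoid $g$. Put $x_0=g$.

The component of $\theta$ of character $t_g/t_{x_1}$ realizes $\theta_{x_1g}\cdot A_g$ at $x_1$, with respect to $\mathcal X\setminus\{g\}$. Indeed, a monomial of character $t_g$ containing more than one generator indexed by $\mathcal X$ contains some $\bar e_x$, and is killed by $J_0$.

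Continue the chains in $\mathcal X\setminus\{g\}$ by 1.6.1. Removing $g$ from $\mathcal X$ changes $\theta_{yx}$ only by words containing $A_g$, so it does not change $\mathrm{pr}\,\theta_{yx}$. Project to the words of $B^{\otimes j}$ followed by one letter $A_g$. The argument of 4.2 gives $T_{\Phi,g}(dj+1)\ge(b_d-2)^j$, and (iii) follows. ∎

## §5. The periods theorem and its iterated extension

**5.1. Length one.** For a single cusp eigenform $f$ of weight $k$, the space $H^1(\Gamma,V_f)$ has dimension about $k/6$. The orbit of the Shimura class lies in the two-dimensional Hecke eigenspace of $f$. In the present language this is the periods theorem of [Ma1].

In the proofs above, Hecke theory has the opposite effect. It provides many eigenforms with independent Galois representations. The independence allows us to cut the single derivation $\delta^\circ$ into matrix entries indexed by pairs of eigenforms, and to compose these entries along arbitrary chains. This is what makes the orbit large.

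**5.2. Earlier results.** In genus zero, the size of the Galois orbit of the Drinfeld associator is known by Brown's theorem [Br1]. In the modular case, Hain [Ha1] constructed the Hodge theory used here. Hain and Matsumoto [HaMat] studied the quotient of $G$ obtained by killing all cuspidal Hodge structures. Hain [Ha2] defined Hecke operators on conjugation invariant iterated integrals, and discussed the problem of determining the Mumford–Tate group.

The closest earlier lower bound is due to Brown ([Br2]; [Br4], Theorem 4.1). He constructed zeta elements and modular elements in the Galois Lie algebra, and proved that they generate a free Lie algebra. The first step of 2.2.1 is one of his modular elements. Theorem 1.3.1 compares the Galois orbit with the upper bound given by Manin's relations, and shows that this bound is attained, asymptotically or on the exponential scale.

The symbol calculus of 3.2 is the elementary part of Berezin–Toeplitz quantization [BMS]. Its use to show that a group action is large has a precedent in Andersen's asymptotic faithfulness theorem [And]. I know of no earlier application of it to Deligne's operator.

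**5.3. What is not proved.** All results concern motivic integrals. They do not establish the algebraic independence of any complex numbers.

For cusp forms I obtain the exponential growth rate, but not the asymptotic formula $T_\Phi(n)\sim h(n)$. The argument of 2.3 would require an analogue of (2.1) in weight $-1$. This amounts to the nonvanishing of the extension classes of diagonal cycles attached to triples of cusp forms, which real Hodge theory cannot detect.

Finally, a chain must reach large weight before §4 applies. In (ii) an Eisenstein series serves this purpose, and in (iii) the form $g$ does. I do not know whether $T_\Phi(n)^{1/n}\to11$ for $\Phi=\{\Delta\}$.
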